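# Near-Optimal Steady-State Estimation in Open Quantum Systems from Transition Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

Steady-state observables of an open quantum system can be estimated by filtering the zero sector of a Hermitian embedding of its Liouvillian. Rodeo filtering does this in depth $\tilde O(1/g)$, where $g$ is the spectral separation of the embedding. The filtered state, however, carries the answer in a signal of size at most $O(1/\kappa)$, where $\kappa=(2^N\operatorname{Tr}\rho^2)^{1/2}$ for an $N$-qubit steady state $\rho$. We give an algorithm that estimates a bounded steady-state observable to error $\varepsilon$ with $\tilde O(\sqrt\kappa/(g\varepsilon))$ queries to the Hamiltonian and jump operators. It needs no trial state, detailed balance or mixing-time assumption. We prove that this cost is optimal up to logarithms. We also prove that any method accessing the system only through the embedding needs evolution time $\Omega(\kappa/(g\varepsilon))$, whatever its filter and readout. The speedup exists because the separation permits at most one very slow relaxation mode. The dynamics then reduces to switching between two phases, and the switching rates can be measured quadratically faster than the switches occur.

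## 1 Introduction

The non-equilibrium steady state describes what remains of a Markovian open system once its transients have decayed. Its expectation values can be expensive to obtain by time evolution, since relaxation may be exponentially slow in the system size.

Ramusat and Savona [1] avoided time evolution by embedding the vectorized Liouvillian in a Hermitian operator $M$ and selecting its kernel with phase estimation. Yeo, Jeong, Shin and Kim [2] replaced phase estimation by the Rodeo algorithm [3]. This lowered the filter depth from $O(1/(g\sqrt{\varepsilon_f}))$ to $O(\log(1/\varepsilon_f)/g)$ for residual weight $\varepsilon_f$, the scaling also attained by polynomial eigenstate filtering [4]. Their analysis concerns the filter and leaves the end-to-end cost open. That cost is governed by the readout, whose signal shrinks with the parameter $\kappa$. Even with amplitude estimation [5,6], the total is $\tilde O(\kappa/(g\varepsilon))$.

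Two other lines of work are relevant. Quadratic speedups are known for generators with detailed balance [7,8,9], and for classical nonreversible chains given their time reversal or an approximate reversibility condition [10]. Neither structure is available here. In the theory of metastability, an isolated slow mode gives classical dynamics between two phases [11], and reduced models have recently been constructed for channels with a bounded number of slow modes [12]. These works assume the separation of time scales. Relatedly, singular-value gaps defined in the stationary inner product control time averages of classical chains [13], and amplitude estimation has been applied to reactive fluxes at a fixed time [14].

In this work we derive the separation of time scales from the promise of Ref. [2] alone. The two slowest rates cannot both be much smaller than $g/\sqrt\kappa$. So either the system relaxes on the time scale $\sqrt\kappa/g$, or it behaves as a two-state chain after a shorter time. In the second case we locate both phases by amplitude amplification, measure the two transition rates on single copies, and infer the steady-state value from their ratio.

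**Table 1.** Total cost of estimating $\operatorname{Tr}(O\rho)$ to error $\varepsilon$, without logarithms. Cost is evolution time for access through $M$, and queries otherwise. The trial-state overlap is $c_\chi\le1$. The second and third rows are the best bounds we can extract from known methods (Secs. 3.1 and 6).

| Method | Access | Cost | Cost at $\kappa=2^{N/2}$ |
|---|---|---|---|
| Rodeo filter, ratio readout [2] | $M$ | $\kappa^2/(c_\chi^2g\varepsilon^2)$ | $2^N/(c_\chi^2g\varepsilon^2)$ |
| Filter, amplitude estimation | $M$ | $\kappa/(g\varepsilon)$ | $2^{N/2}/(g\varepsilon)$ |
| Simulation, amplitude estimation | $H,A_k$ | $\kappa/(g\varepsilon)$ | $2^{N/2}/(g\varepsilon)$ |
| **Theorem 1** | $H,A_k$ | $\sqrt\kappa/(g\varepsilon)$ | $2^{N/4}/(g\varepsilon)$ |
| Lower bound, Theorem 2(a) | $H,A_k$ | $\sqrt\kappa/(g\varepsilon)$ | $2^{N/4}/(g\varepsilon)$ |
| Lower bound, Theorem 2(b) | $M$ | $\kappa/(g\varepsilon)$ | $2^{N/2}/(g\varepsilon)$ |

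## 2 Main results

Let $d=2^N$ and
$$
L(X)=-i[H,X]+\sum_k\Big(A_kXA_k^\dagger-\tfrac12\{A_k^\dagger A_k,X\}\Big).
$$
As in Ref. [2], the kernel of $L$ is spanned by one density matrix $\rho$. Singular values refer to the Hilbert–Schmidt inner product. The smallest nonzero singular value of $L$ is the spectral separation of
$$
M=\begin{pmatrix}0&L\\L^\dagger&0\end{pmatrix},
$$
and $g\le1$ denotes a known lower bound on it. Put
$$
\kappa=\sqrt{d\operatorname{Tr}\rho^2}\in[1,\sqrt d].
$$
The task is to estimate $m=\operatorname{Tr}(O\rho)$ to additive error $\varepsilon\in(0,1)$, for a Hermitian $O$ with $\|O\|\le1$.

We are given block encodings of $H$, of $O$ and of $\sum_k|k\rangle\otimes A_k$, each with normalization one. A query is a call to one of them or its inverse, possibly controlled. This is the standard input model for Lindblad simulation [15]. For the local models of Refs. [1,2], the encodings cost $\operatorname{poly}(N)$ gates, and normalizing them rescales $g$ by a $\operatorname{poly}(N)$ factor.

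Our first result is stated with a parameter that is never worse than $g/\sqrt\kappa$.

**Theorem 1.** *Let $s_1\le s_2$ be the two smallest singular values of $L$ restricted to traceless operators. Given a number $0<\gamma\le\min\{1,\sqrt{s_1s_2}\}$, Algorithm 1 estimates $m$ to error $\varepsilon$, with probability at least $2/3$, using*
$$
\tilde O\Big(\frac1{\gamma\varepsilon}\Big)
$$
*queries. Here $\tilde O$ hides powers of $\log(d/(\gamma\varepsilon))$. For any known bound $K\ge\kappa$, the choice $\gamma=g/\sqrt K$ is admissible and gives $\tilde O(\sqrt K/(g\varepsilon))$ queries. With no information about $\kappa$, the cost is $\tilde O(2^{N/4}/(g\varepsilon))$.*

The gate count exceeds the query count by a factor polynomial in $N$ and in the number of oracle ancillas. The algorithm keeps a simulated environment coherent, so it uses $\tilde O(1/\gamma)$ qubits up to the same factor. The filters of Refs. [1,2] need far less space.

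The second result shows that the query count cannot be improved, and that no choice of filter can reach it.

**Theorem 2.** *Let $d\ge2^{11}$, $g\le1/16$ and $\varepsilon\le1/75$. Consider Lindbladians with separation in $[g,3g]$, $\|M\|\le1$ and $\kappa\ge\sqrt d/3$, and algorithms that estimate $m$ to error $\varepsilon$ with probability at least $2/3$ on all of them.*

*(a) Every such algorithm makes $\Omega(\sqrt\kappa/(g\varepsilon))$ queries on some instance.*

*(b) If it accesses $L$ only through controlled evolutions $e^{-iMt}$, it needs total evolution time $\Omega(\kappa/(g\varepsilon))$ on some instance. This holds even when a trial state with overlap at least $1/3$ is supplied.*

## 3 Preliminaries

### 3.1 Readout cost of zero-sector filtering

The normalized zero modes of $L^\dagger$ and $L$ are $u=I/\sqrt d$ and $v=\rho/\|\rho\|_2$. They satisfy
$$
\langle u|v\rangle=1/\kappa,\qquad \langle u|O\otimes I|v\rangle=m/\kappa .
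$$
For a trial state $\chi$ with overlap $c_\chi=|\langle v|\chi\rangle|$, the two expectation values in the ratio readout of Ref. [2] are therefore of order $c_\chi m/\kappa$ and $c_\chi/\kappa$. Resolving their ratio to error $\varepsilon$ takes order $\kappa^2/(c_\chi\varepsilon)^2$ filtered copies.

The parameter $\kappa$ is exponential in $N$ unless $\rho$ is highly mixed. For example, $N$ independent copies of the single-spin benchmark of Ref. [2] at field $h=1/2$ have $\kappa=(14/9)^{N/2}$.

Amplitude estimation improves the readout. Let $\Pi=|v\rangle\langle v|$ be the projector implemented by the filter. Then
$$
\|\Pi u\|=\frac1\kappa,\qquad \Big\|\Pi\Big(\frac{2+O}3\otimes I\Big)u\Big\|=\frac{2+m}{3\kappa}.
$$
Estimating both amplitudes to error $O(\varepsilon/\kappa)$ costs evolution time $\tilde O(\kappa/(g\varepsilon))$. Thus Theorem 2(b) is tight up to logarithms.

### 3.2 Quantum primitives

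We use three tools.

*Simulation.* The channel $e^{tL}$ can be implemented to diamond-norm error $\xi$ with $O(t+\log(1/\xi))$ queries. The number of other gates is larger only by factors polynomial in the oracle ancilla count and in $\log((1+t)/\xi)$ [15]. Keeping all ancillas makes this a unitary circuit, which can also be inverted.

*Amplification.* Suppose a circuit prepares a flagged component of norm at least $\delta$. Then $O(1/\delta)$ calls to it and its inverse raise the flag probability to at least $1/2$, without changing the normalized flagged state [16].

*Measurement on a single copy.* The following is a routine consequence of singular value transformation [17], in the spirit of Marriott–Watrous amplification [18]. Its proof is in Appendix B.

**Lemma 3.** *Let $B$ be a block-encoded contraction, possibly rectangular, and let $|B|=(B^\dagger B)^{1/2}$. With $\delta^{-1}\operatorname{polylog}(1/(\delta\xi))$ calls to the encoding one can implement, to diamond-norm error $\xi$, a measurement with two properties. Its Kraus operators are functions of $|B|$. On an eigenvector of $|B|$, it returns the eigenvalue to within $\delta$ with probability at least $1-\xi$.*

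We call this *measuring $|B|$ to precision $\delta$*. An eigenvalue of $B^\dagger B$ of size $W\ge\delta^2$ is then determined to within $O(\delta\sqrt W)$. This is the source of the quadratic speedup.

## 4 Two-phase reduction of the time-averaged dynamics

We first relate $\gamma$ to the separation.

**Lemma 4.** *One has $s_1\ge g/\kappa$ and $s_2\ge g$. Hence $\sqrt{s_1s_2}\ge g/\sqrt\kappa$.*

*Proof.* Every $X$ satisfies $\|LX\|_2^2\ge g^2(\|X\|_2^2-|\langle v|X\rangle|^2)$. On the traceless space $u^\perp$, the quadratic form in parentheses has one eigenvalue equal to $|\langle u|v\rangle|^2=\kappa^{-2}$, and all others equal to one. The min–max principle gives the claim. ∎

Next, evolve for a sum of $n$ independent times, each uniform on $[0,\tau]$. This defines the channel
$$
\Phi_\tau=\Big(\frac1\tau\int_0^\tau e^{tL}\,dt\Big)^n .
$$
Write $\|\cdot\|_{1\to1}$ for the induced trace norm. Since $L^n\Phi_\tau=\tau^{-n}(e^{\tau L}-1)^n$,
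$$
\|L^n\Phi_\tau\|_{1\to1}\le(2/\tau)^n. \tag{1}
$$
Let $\lambda$ be the smallest modulus of a nonzero eigenvalue of $L$, and set $\eta=10d\,2^{-n}/\gamma$.

**Proposition 5.** *One has $\lambda\ge\gamma^2/4$. In addition:*

*(a) If $\mu\le\gamma/2$ and $\lambda\ge\mu$, then $\Phi_{16/\mu}$ is within $\eta$ of the channel $X\mapsto\operatorname{Tr}(X)\rho$ in the norm $\|\cdot\|_{1\to1}$.*

*(b) If $\lambda\le\gamma/2$, there are an operator $0\le f\le I$ and a number $\bar x\in[0,1]$ with the following property. For every $\tau\ge4\lambda/\gamma^2$, the channel $\Phi_\tau$ is within $2\eta$ of*
$$
\Psi_\tau(X)=\operatorname{Tr}[(I-f)X]\,\sigma_0+\operatorname{Tr}[fX]\,\sigma_1 , \tag{2}
$$
*where $\sigma_0,\sigma_1$ are states depending on $\tau$. With $\zeta=n\lambda\tau/2$, they satisfy*
$$
\operatorname{Tr}(f\sigma_0)=\bar xw,\qquad \operatorname{Tr}[(I-f)\sigma_1]=(1-\bar x)w,\qquad \frac\zeta{1+\zeta}\le w\le\zeta . \tag{3}
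$$
*Moreover*
$$
\Psi_\tau^\dagger(O)=m_\tau+\Delta_\tau(f-\bar x), \tag{4}
$$
*where $|m_\tau-m|\le\eta$, and $|\Delta_\tau|\ge|\Delta_{\tau'}|-4\eta$ whenever $\tau\le\tau'$.*

The proof is in Appendix A. Equation (2) is a quantitative form of the two-phase picture of Ref. [11]. The channel measures $\{I-f,f\}$, whose outcome we call the *label*, and prepares the corresponding phase. The labels follow a two-state Markov chain with gap $w$ and stationary weights $1-\bar x$ and $\bar x$.

The important feature is that the required time $4\lambda/\gamma^2$ *decreases* as the system gets slower. One step costs about $\tau$, and resolving a transition probability $w\approx\lambda\tau$ takes about $w^{-1/2}$ coherent steps. At $\tau=4\lambda/\gamma^2$ the product is $\sqrt{\tau/\lambda}=2/\gamma$, independent of $\lambda$.

## 5 Rate-based realization of the steady-state estimator

### 5.1 The algorithm

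Since $\lambda$ is unknown, we scan over guesses $\mu_j$. Put $n=\lceil C\log_2(2d/(\gamma\varepsilon))\rceil$, $J=\lceil\log_2(4/\gamma)\rceil\le n$ and $R=1500$. For $0\le j\le J$ define
$$
\mu_j=\frac{c_1\gamma}{2^jn},\qquad \tau_j=\frac{4\mu_j}{\gamma^2},\qquad W_j=\frac{n\mu_j\tau_j}2=\frac{2c_1^2}{4^jn},\qquad \delta_j=c_2\varepsilon\sqrt{W_j},
$$
and let $\tau_{\rm ref}=16/\mu_0$.

The constants are absolute. We take $c_2\le1/140$ small enough for Lemma 7, then $c_1$ small enough that $W_0\le1/(40000Rn)$, and finally $C$ large. In particular $\mu_0\le\gamma/2$, $\tau_j\le\tau_{\rm ref}$ and $\eta\le\varepsilon/100$.

Write $\Phi_j=\Phi_{\tau_j}$ and $F_j=\Phi_j^\dagger(O)$, and likewise for the index "ref". If $V$ is the Stinespring isometry of $\Phi_j$, then $F_j=V^\dagger(O\otimes I)V$ is block-encoded with two calls to the simulation circuit. We measure it by applying Lemma 3 to $(I+F_j)/2$, clipping the resulting estimate to $[-1,1]$.

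For $y\in[-1,1]$, let $V_k$ be the isometry of $\Phi_j^k$ and $B=\frac12[(F_j-y)\otimes I]V_k$. Then
$$
4B^\dagger B=(\Phi_j^\dagger)^k[(F_j-y)^2],
$$
so Lemma 3 also measures the square root of this operator.

---

**Algorithm 1.** Steady-state estimation from transition rates

*Search stage.* Let $\omega=|0\rangle\langle0|$. For each $j=0,\dots,J$, repeat steps 1 and 2 a total of $R$ times.

1. Prepare $\Phi_j(\omega)$ and measure $F_j$ to precision $\delta_j$, with outcome $y$. Store the register.
2. Prepare a purification of $\Phi_j^2(\omega)$. Apply $(F_j-y)/2$, amplifying with amplitude bound $\delta_j$. If success is flagged, store the system register.

*Selection stage.*

3. Apply $\Phi_0$ to every stored register, and measure $F_{\rm ref}$ on it to precision $\varepsilon/20$.
4. If all outcomes lie within $\varepsilon/2$ of each other, return one of them. Otherwise keep the registers with the smallest and largest outcomes, and number them $0$ and $1$.

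*Rate stage.* For $j=0,\dots,J$, do the following, with all measurements to precision $\delta_j$.

5. Apply $\Phi_j$ to both registers. Measure $F_j$ on register $i$, with outcome $y_i$.
6. For $i=0,1$ let $G_{i,k}=(\Phi_j^\dagger)^k[(F_j-y_i)^2]$. Measure $\sqrt{G_{i,1}}$ on both registers and $\sqrt{G_{i,2}}$ on register $i$. With $\hat G_{i,k}[l]$ the squared outcome on register $l$, compute
$$
\hat p_i=\frac{\hat G_{i,2}[i]-\hat G_{i,1}[i]}{\hat G_{i,1}[1-i]-\hat G_{i,1}[i]} .
$$
7. If $\hat p_0+\hat p_1\ge W_j/4$, return $(\hat p_1y_0+\hat p_0y_1)/(\hat p_0+\hat p_1)$.

If a denominator vanishes or the loop ends, return $0$.

---

### 5.2 Correctness

Call scale $j$ *valid* if $\lambda\le\mu_j$. Appendix B shows that we may analyze an idealized algorithm in which Lemma 3 is exact and the channels are replaced as follows.

- If $\lambda>\mu_0$, then $\Phi_{\rm ref}$ becomes $X\mapsto\operatorname{Tr}(X)\rho$.
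- If $\lambda\le\mu_0$, then $\Phi_{\rm ref}$ and $\Phi_j$ at every valid scale become the channels (2).

The idealization and all inaccurate measurements together account for failure probability at most $0.03$. Nothing is assumed about invalid scales.

If $\lambda>\mu_0$, then $F_{\rm ref}=mI$ and step 4 returns a correct answer. Assume from now on that $\lambda\le\mu_0$.

At valid scales, every measured operator is an affine function of $f$ or the square root of one. The channels (2) depend on their input only through the distribution of $f$. We may therefore treat each register as carrying a classical eigenvalue $x$ of $f$, which the measurements leave unchanged. A channel (2) assigns label 1 with probability $x$ and label 0 otherwise. It then draws a new $x$ from the distribution of $f$ in the state $\sigma_0$ or $\sigma_1$ that it prepares. By (3), a valid scale has
$$
w_j\le W_j\lambda/\mu_j\le W_j. \tag{5}
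$$

The estimator rests on an exact identity. Fix a valid scale and regard operators as functions of $x$. By (3), $\Psi^\dagger(f)=f+w(\bar x-f)$. Since $G_{i,1}$ is affine,
$$
G_{i,2}(x)=G_{i,1}\big(x+w(\bar x-x)\big).
$$
The slope of $G_{i,1}$ thus cancels in step 6. For registers carrying $x_0$ and $x_1$, exact measurements would give
$$
p_0=w\,\frac{\bar x-x_0}{x_1-x_0},\qquad p_1=w\,\frac{x_1-\bar x}{x_1-x_0}.
$$
By (4),
$$
p_0+p_1=w,\qquad p_1\big(F_j(x_0)-m_j\big)+p_0\big(F_j(x_1)-m_j\big)=0. \tag{6}
$$
The unknown values $x_0,x_1$ cause no bias, so one copy of each phase suffices.

Appendix C proves the two estimates that we need.

**Lemma 6 (search).** *Suppose $\mu_j/2<\lambda\le\mu_j$ and $\bar x|\Delta_j|\ge\varepsilon/8$. With probability at least $1/250$, one repetition of steps 1 and 2 at scale $j$ stores a register that receives label 1 in step 3. The same holds for label 0, with $1-\bar x$ in place of $\bar x$.*

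**Lemma 7 (rates).** *Suppose $j$ is valid and $|\Delta_j|\ge\varepsilon/3$. Suppose that after the channel in step 5 the registers carry $x_0\le100W_j$ and $x_1\ge1-100W_j$, and that all measurements are accurate. If step 7 returns a value, it is within $\varepsilon/2$ of $m_j$. If it does not, then $\lambda\le\mu_j/2$.*

*Proof of correctness in Theorem 1.*

*Search.* Since $\mu_J<\gamma^2/4\le\lambda$, some scale satisfies $\mu_j/2<\lambda\le\mu_j$. Call label 1 *needed* if $\bar x|\Delta_{\rm ref}|\ge\varepsilon/4$, and label 0 needed if $(1-\bar x)|\Delta_{\rm ref}|\ge\varepsilon/4$. Because $|\Delta_j|\ge|\Delta_{\rm ref}|-4\eta$, Lemma 6 applies to each needed label. Every needed label therefore occurs in step 3, except with probability $2(1-1/250)^R<0.01$.

*Selection.* At most $4Rn$ registers are stored. Apply Markov's inequality to (3). Except with probability $4Rn\cdot100W_0\le0.01$, after step 3 every register satisfies
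$$
x\le\bar x/100\quad(\text{label }0),\qquad 1-x\le(1-\bar x)/100\quad(\text{label }1). \tag{7}
$$

Suppose only label 0 occurs. Then label 1 is not needed, so $\bar x|\Delta_{\rm ref}|<\varepsilon/4$. By (4) and (7), the outcomes are within $\varepsilon/4+\varepsilon/20$ of $m_{\rm ref}$ and within $\varepsilon/400+\varepsilon/10$ of each other. Step 4 returns a correct answer. The case of label 1 alone is symmetric.

Suppose both labels occur. By (7), there are registers on both sides of $\bar x$, so their true values of $F_{\rm ref}$ bracket $m_{\rm ref}$. If step 4 returns a value, its error is at most $\varepsilon/2+\varepsilon/20+\eta<\varepsilon$.

Otherwise $|\Delta_{\rm ref}|\ge0.4\varepsilon$. Registers with opposite labels then have true values at least $0.99|\Delta_{\rm ref}|>\varepsilon/10$ apart, so the two selected registers have opposite labels. Also $|\Delta_j|\ge\varepsilon/3$ at every valid scale. The rate stage is symmetric in the two registers, so we may number them by their labels.

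*Rates.* Scale $0$ is valid. By Lemma 7, each later scale that is reached is valid as long as that lemma's bounds on $x_0,x_1$ have held so far. They can fail in two ways.

- A register changes its label. By (7), the probability is at most $0.02$ at $j=0$. At later scales it is at most $2\sum_j100W_j\le0.01$ in total.
- A register keeps its label but the new $x$ violates its bound. By (3), (5) and Markov's inequality, the total probability is at most $2\sum_{j\ \rm valid}\lambda/(100\mu_j)\le0.04$.

If neither happens, the algorithm returns at a valid scale, since $\lambda>\mu_J$. Its error is at most $\varepsilon/2+\eta<\varepsilon$. The failure probabilities sum to at most $0.12$. ∎

## 6 Resource comparison with zero-sector filtering

One call to the circuit for $\Phi_j$ costs $\tilde O(1+\tau_j)$ queries (Appendix B). Scale $j$ makes $\tilde O(1/\delta_j)$ such calls in the search and rate stages. The definitions give
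$$
\frac{\tau_j}{\delta_j}=\frac{4}{c_2\sqrt{2n}\,\gamma\varepsilon},\qquad \frac1{\delta_j}\le\frac1{\delta_J}=O\Big(\frac{\sqrt n}{\gamma\varepsilon}\Big).
$$
Each of the $J+1=O(n)$ scales therefore costs $\tilde O(1/(\gamma\varepsilon))$. The selection stage makes $O(n)$ measurements to precision $\varepsilon/20$ with $\tau_{\rm ref}=O(n/\gamma)$, so it obeys the same bound. Together with Lemma 4, this completes the proof of Theorem 1.

The reflections used in amplification and measurement cost a number of gates linear in the ancilla count of the simulation circuit. This gives the gate and space bounds stated in Sec. 2. As usual, we do not count the classical computation of rotation angles.

For comparison, Lemma 4 and (1) show that $\Phi_\tau$ converges to the steady state at $\tau=4\kappa/g$. Amplitude estimation on this channel gives the third row of Table 1. Algorithm 1 improves on that row, and on every zero-sector filter in the worst case, by a factor $\sqrt\kappa$ up to logarithms. It improves on the ratio readout of Ref. [2] by $\kappa^{3/2}/(c_\chi^2\varepsilon)$. These gains are significant once $\kappa$ exceeds a fixed polynomial in $\log(d/(g\varepsilon))$.

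## 7 Lower bounds from an exactly solvable model

We prove Theorem 2 with a trap level $|a\rangle$ coupled to a depolarized bulk. Put
$$
P=I-|a\rangle\langle a|,\qquad D=d-1,\qquad p=D^{-1/2}\le\tfrac1{32},\qquad \Gamma=4g,
$$
and
$$
L_0(X)=\Gamma\Big[\operatorname{Tr}(PX)\,\varsigma-\tfrac12\{P,X\}\Big],\qquad \varsigma=(1-p)\frac PD+p|a\rangle\langle a| .
$$
The jump operators are $\sqrt{\Gamma\varsigma_{kk}}\,|k\rangle\langle l|$, with $l$ in the bulk and $k$ arbitrary. They satisfy $\sum A^\dagger A=\Gamma P\le I$.

### 7.1 Spectral separation

Operator space splits into three orthogonal invariant subspaces.

- On trap–bulk coherences, $L_0=-\Gamma/2$.
- On traceless bulk operators, $L_0=-\Gamma$.
- On the span of $|a\rangle\langle a|$ and $P/\sqrt D$, the map annihilates the first element and sends the second to $\Gamma(|a\rangle\langle a|-pP/\sqrt D)$.

The singular values are therefore a single $0$, together with $\Gamma/2$, $\Gamma$ and $\Gamma\sqrt{1+p^2}$. Any Lindbladian within $\Gamma/4$ of $L_0$ in operator norm has a unique steady state, separation in $[g,3g]$ and $\|M\|\le1$.

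We take $O=P$, fix a bulk level $|b\rangle$, and perturb $L_0$ in two ways, each with a parameter $\nu\in[1,2]$.

### 7.2 Access to the Hamiltonian and jump operators

Add $H=h(|a\rangle\langle b|+|b\rangle\langle a|)$ with $h=\frac\Gamma2\sqrt{p\nu}\le\Gamma/8$. The perturbation has norm at most $2h\le\Gamma/4$. Define the current $\mathcal J=ih(\rho_{ba}-\rho_{ab})$. Stationarity of $\rho_{aa}$, $\rho_{bb}$ and $\rho_{ab}$ gives, in turn,
$$
\mathcal J=\Gamma pm,\qquad \rho_{bb}=qm,\qquad \mathcal J=\frac{4h^2}\Gamma(\rho_{aa}-\rho_{bb}),
$$
where $q=p+(1-p)/D\le1$. Since $\rho_{aa}=1-m$,
$$
m=\frac\nu{1+(1+q)\nu}.
$$
Hence $\rho_{aa}\ge1/3$, so $\kappa\ge\sqrt d/3$. Also $dm/d\nu\ge1/25$.

The instances $\nu=1$ and $\nu=1+75\varepsilon$ have answers at least $3\varepsilon$ apart, so the algorithm must distinguish them. Their fields differ by at most $75g\varepsilon\sqrt p$. Encode $H$ by the unitary
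$$
\begin{pmatrix}H&\sqrt{I-H^2}\\ \sqrt{I-H^2}&-H\end{pmatrix}.
$$
The two encodings differ in norm by at most $150g\varepsilon\sqrt p$, and the other oracles are identical. By the hybrid argument [19], each query moves the final state by at most this amount. Distinguishing the instances takes $\Omega(1/(g\varepsilon\sqrt p))=\Omega(\sqrt\kappa/(g\varepsilon))$ queries. This proves (a).

### 7.3 Access through the embedding

Now set $H=0$ and add the jump operator $\sqrt\beta\,|b\rangle\langle a|$ with $\beta=\Gamma p\nu$. The perturbation has norm at most $2\beta\le\Gamma/8$. The bulk population obeys
$$
\dot m=-\Gamma pm+\beta(1-m),
$$
so its stationary value is $\nu/(1+\nu)$. Again $\rho_{aa}\ge1/3$. In particular, the fixed trial state $|a\rangle|a\rangle$ has overlap at least $1/3$ with $v$.

The same two values of $\nu$ must be distinguished. Their embeddings satisfy $\|M-M'\|\le600g\varepsilon p$. An evolution for time $t$, controlled or not, changes the state by at most $|t|\,\|M-M'\|$. By induction on the calls, total time $T$ changes the output distribution by at most $T\|M-M'\|$, even if the times depend on earlier measurement outcomes. Thus
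$$
T=\Omega\Big(\frac1{g\varepsilon p}\Big)=\Omega\Big(\frac\kappa{g\varepsilon}\Big).
$$
Truncating runs at a large multiple of their mean length extends the bound to expected time, and hence to restart strategies. This proves (b). ∎

This last model has relaxation time $1/(\Gamma p+\beta)=\Theta(\kappa/g)$. At fixed $g$ and $\varepsilon$, Algorithm 1 finds its steady-state value in roughly the square root of that time.

## 8 Conclusion

Under the spectral-separation promise of Ref. [2], the query complexity of steady-state estimation is $\sqrt\kappa/(g\varepsilon)$ up to logarithmic factors. With access only to the Hermitian embedding, it is $\kappa/(g\varepsilon)$. The difference arises because the embedding contains transition rates, while the Hamiltonian and jump operators give access to transition amplitudes.

The cost remains exponential in $N$ for nearly pure steady states, and Theorem 2 shows that this is unavoidable in the query model. Two questions remain open. One is whether the same query count can be reached with $\operatorname{poly}(N)$ qubits. The other is whether $\rho$ itself can be prepared at this cost, since our algorithm relies on the observable to tell the two phases apart.

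## References

[1] N. Ramusat and V. Savona, A quantum algorithm for the direct estimation of the steady state of open quantum systems, Quantum 5, 399 (2021).

[2] H. Yeo, J. Jeong, S. Shin and H. E. Kim, Rodeo filtering for direct steady-state estimation in open quantum systems, arXiv:2606.29218.

[3] K. Choi, D. Lee, J. Bonitati, Z. Qian and J. Watkins, Phys. Rev. Lett. 127, 040505 (2021).

[4] L. Lin and Y. Tong, Quantum 4, 361 (2020).

[5] G. Brassard, P. Høyer, M. Mosca and A. Tapp, Contemp. Math. 305, 53 (2002).

[6] E. Knill, G. Ortiz and R. D. Somma, Phys. Rev. A 75, 012328 (2007).

[7] M. Szegedy, Quantum speed-up of Markov chain based algorithms, FOCS 2004.

[8] P. Wocjan and K. Temme, Szegedy walk unitaries for quantum maps, Commun. Math. Phys. 402, 3201 (2023).

[9] J. Leng, J. Jiang and L. Lin, Accelerating quantum Gibbs sampling without quantum walks, arXiv:2604.22996.

[10] B. Claudon, J.-P. Piquemal and P. Monmarché, Quantum speedup for nonreversible Markov chains, arXiv:2501.05868.

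[11] K. Macieszczak, M. Guţă, I. Lesanovsky and J. P. Garrahan, Phys. Rev. Lett. 116, 240404 (2016).

[12] H.-E. Li, L. Lin and M. Ragone, Quantum Markov state models for metastable dynamics, arXiv:2609.40214.

[13] S. Chatterjee, Spectral gap of nonreversible Markov chains, arXiv:2310.10876.

[14] T. Kharazi, A. M. Alkadri, K. K. Mandadapu and K. B. Whaley, Provable quantum speedups for reaction-rate estimation in high-dimensional Fokker–Planck dynamics, arXiv:2601.15523.

[15] B. Chen, M. Gao, X. Wang and S. Zhou, Query-optimal and gate-efficient Lindbladian simulation, arXiv:2609.18757. See also C. Wang and C. Ye, arXiv:2609.17490.

[16] T. J. Yoder, G. H. Low and I. L. Chuang, Phys. Rev. Lett. 113, 210501 (2014).

[17] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, Quantum singular value transformation and beyond, arXiv:1806.01838.

[18] C. Marriott and J. Watrous, Comput. Complexity 14, 122 (2005).

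[19] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, SIAM J. Comput. 26, 1510 (1997).

[20] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[21] D. Kretschmann, D. Schlingemann and R. F. Werner, IEEE Trans. Inf. Theory 54, 1708 (2008).

## Appendix A. Proof of the two-phase reduction

Let $Y$ be the inverse of $L$ on traceless operators. Its spectral radius is $1/\lambda$. Its two largest singular values $t_1\ge t_2$ satisfy $t_1t_2\le\gamma^{-2}$.

The normalization of the oracles gives $\|L\|_{1\to1}\le4$. So the eigenvalues of $L$ have modulus at most $4$, and $t_2\ge1/(4\sqrt d)$. Consequently
$$
t_1\le4\sqrt d/\gamma^2,\qquad \sqrt{t_1/t_2}\le4\sqrt d/\gamma .
$$
Unmarked norms in this appendix are operator norms on Hilbert–Schmidt space.

### A.1 Removing the slowest mode

Let $e$ be a unit eigenvector of $Y$ whose eigenvalue $\phi$ has modulus $1/\lambda$. With respect to $\mathbb Ce\oplus e^\perp$,
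$$
Y=\begin{pmatrix}\phi&b^\dagger\\0&Y'\end{pmatrix}.
$$
The second exterior power of $Y$ has norm $t_1t_2$, the fact underlying Weyl's product inequalities [20]. For $z\perp e$ we have $Ye\wedge Yz=\phi\,e\wedge Y'z$. Hence
$$
\|Y'\|\le\lambda/\gamma^2 .
$$
The eigenvalues of $Y'$ have modulus at least $1/4$, which proves $\lambda\ge\gamma^2/4$.

Suppose $\lambda\le\gamma/2$. Then $|\phi|\ge2/\gamma$ and $\|Y'\|\le1/(2\gamma)$. Thus $\phi$ is simple and is the only eigenvalue of its modulus. The spectrum of $L$ is closed under conjugation and lies in the closed left half-plane, so $\phi=-1/\lambda$.

The spectral projection onto the remaining modes is
$$
Q=\begin{pmatrix}0&-b^\dagger(\phi-Y')^{-1}\\0&1\end{pmatrix}.
$$
Using $\|b\|\le t_1$ and $\|(\phi-Y')^{-1}\|\le\gamma$, we obtain
$$
\|Y^nQ\|\le(1+\gamma t_1)\|Y'\|^n\le\frac{5\sqrt d}\gamma\Big(\frac\lambda{\gamma^2}\Big)^n. \tag{8}
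$$

### A.2 A bound without an isolated mode

Now split the space along a top left singular vector of $Y$. In this basis the lower block row has norm $t_2$, and the upper row has norm at most $t_1$.

Conjugating by $\operatorname{diag}(1,\sqrt{t_1/t_2})$ bounds both off-diagonal blocks by $\sqrt{t_1t_2}$. So $Y$ is similar to
$$
\operatorname{diag}(\alpha,0)+E,\qquad \|E\|\le2/\gamma,
$$
for a scalar $\alpha$, through a similarity of condition number at most $4\sqrt d/\gamma$.

For $0\le s\le1$, the eigenvalues of $\operatorname{diag}(\alpha,0)+sE$ lie within $2/\gamma$ of $\{\alpha,0\}$. If $|\alpha|>4/\gamma$, the two discs are disjoint, and by continuity $Y$ has an eigenvalue within $2/\gamma$ of $\alpha$. In all cases $|\alpha|\le1/\lambda+4/\gamma$. Therefore
$$
\|Y^n\|\le\frac{4\sqrt d}\gamma\Big(\frac1\lambda+\frac6\gamma\Big)^n. \tag{9}
$$

### A.3 From matrix powers to channels

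Write $X=\operatorname{Tr}(X)\rho+X_0$. Then $X_0$ is traceless and $\|X_0\|_1\le2\|X\|_1$. Let $S$ be either $1$ or $Q$. Since $S\Phi_\tau X_0=Y^nS\,L^n\Phi_\tau X_0$, Eq. (1) gives
$$
\|S\Phi_\tau X_0\|_1\le2\sqrt d\,\|Y^nS\|\,(2/\tau)^n\|X\|_1. \tag{10}
$$

In case (a), $1/\lambda+6/\gamma\le4/\mu$. Taking $S=1$ and $\tau=16/\mu$ in (9) and (10) proves the claim.

In case (b), let $r$ be a Hermitian eigenoperator of $L$ with eigenvalue $-\lambda$. It exists because this eigenvalue is real and $L$ preserves Hermiticity. Then $(1-Q)X_0=\operatorname{Tr}(\ell X)\,r$ for a Hermitian operator $\ell$ with
$$
L^\dagger\ell=-\lambda\ell,\qquad \operatorname{Tr}(\ell\rho)=0,\qquad \operatorname{Tr}(\ell r)=1 .
$$
In particular $\ell$ is not a multiple of $I$. Rescale $r$ so that the spectrum of $\ell$ has width one, and write $\ell=f-\bar x$, where $f$ has extreme eigenvalues $0$ and $1$. Then $\bar x=\operatorname{Tr}(f\rho)\in[0,1]$.

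For $\tau\ge4\lambda/\gamma^2$, Eqs. (8) and (10) give
$$
\big\|\Phi_\tau(X)-\operatorname{Tr}(X)\rho-\theta\operatorname{Tr}(\ell X)\,r\big\|_1\le\eta\|X\|_1,\qquad \theta=\Big(\frac{1-e^{-\lambda\tau}}{\lambda\tau}\Big)^n. \tag{11}
$$
Choose unit vectors with $f|e_i\rangle=i|e_i\rangle$ for $i=0,1$, and put $\sigma_i=\Phi_\tau(|e_i\rangle\langle e_i|)$. By (11),
$$
\|\sigma_i-\rho-\theta(i-\bar x)r\|_1\le\eta. \tag{12}
$$
Substitute this in (2), and use $|\operatorname{Tr}[(I-f)X]|+|\operatorname{Tr}[fX]|\le\|X\|_1$. Comparison with (11) gives $\|\Phi_\tau-\Psi_\tau\|_{1\to1}\le2\eta$.

The relation $\Phi_\tau^\dagger\ell=\theta\ell$ is exact, so $\operatorname{Tr}(f\sigma_i)=\bar x+\theta(i-\bar x)$. This proves the equalities in (3) with $w=1-\theta$.

The number $\theta$ is the mean of $e^{-\lambda t}$ over a random time with mean $n\tau/2$, so $\theta\ge1-\zeta$. The inequality $(1-e^{-s})/s\le(1+s/2)^{-1}$ gives $\theta\le(1+\zeta)^{-1}$. These are the bounds on $w$.

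Finally, (4) holds with
$$
m_\tau=\operatorname{Tr}[O((1-\bar x)\sigma_0+\bar x\sigma_1)],\qquad \Delta_\tau=\operatorname{Tr}[O(\sigma_1-\sigma_0)].
$$
By (12), $|m_\tau-m|\le\eta$ and $|\Delta_\tau-\theta\operatorname{Tr}(Or)|\le2\eta$. Since $\theta$ decreases with $\tau$, the last assertion of Proposition 5 follows. ∎

## Appendix B. Circuit implementation

### B.1 Proof of Lemma 3

For a threshold $t\in[0,1]$, Lemma 29 of Ref. [17] gives an even real polynomial $P$ of degree $O(\delta^{-1}\log(1/\xi'))$ with the following properties. It is bounded by one on $[-1,1]$, lies in $[1-\xi',1]$ for $|s|\le t-\delta/2$, and lies in $[0,\xi']$ for $|s|\ge t+\delta/2$.

Singular value transformation block-encodes $P(|B|)$. Hamiltonian simulation [17] then implements the controlled unitary $e^{i\pi P(|B|)}$ to error $\xi'$, with $O(\log(1/\xi'))$ uses of that encoding.

The Hadamard test of this unitary has Kraus operators $(1\pm e^{i\pi P(|B|)})/2$, which are functions of $|B|$. On an eigenvector with eigenvalue $s$, its outcome certifies either $s\le t+\delta/2$ or $s\ge t-\delta/2$, except with probability $O(\xi')$. Bisection with $O(\log(1/\delta))$ tests locates $s$ to within $\delta$. Take $\xi'$ to be a small multiple of $\xi/\log(2/\delta)$. ∎

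### B.2 The time-averaged channel

Writing a uniform random time in binary gives
$$
\frac1\tau\int_0^\tau e^{tL}dt=\prod_{k\ge1}\frac{1+e^{2^{-k}\tau L}}2 .
$$
Truncation after $k_0$ factors has error at most $4\tau2^{-k_0}$. Each factor is a simulation controlled by a fresh qubit in $|+\rangle$, which is kept in the environment. Hence a unitary circuit with $\tilde O(1+\tau)$ queries dilates a channel within $\eta$ of $\Phi_\tau$.

### B.3 Replacing circuits by ideal channels

The algorithm also calls inverse circuits, so we need closeness of dilations as well as of channels. This is the continuity of Stinespring's representation [21]. A dimension-dependent version suffices.

Let $V$ be the implemented isometry, with its environment padded to dimension at least $d^2$. Its channel is within $3\eta$ of the ideal channel in $\|\cdot\|_{1\to1}$. The normalized Choi states therefore differ by at most $3d\eta$ in trace norm. By Uhlmann's theorem, the ideal channel has an isometry $V'$ on the same space with
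$$
\|V-V'\|\le\eta':=d\sqrt{3\eta}.
$$

Put $Z=V'V^\dagger+(1-V'V'^\dagger)(1-VV^\dagger)$. Then $\|Z-1\|\le2\eta'$, and the unitary polar factor of $Z$ maps $V$ to $V'$ and lies within $4\eta'$ of the identity. Composing the circuit with this factor gives an exact dilation of the ideal channel within $4\eta'$ of the actual circuit.

The algorithm makes $\operatorname{poly}(n)/(\gamma\varepsilon)$ calls to these circuits, and $\eta'=O(d^{3/2}\gamma^{-1/2}2^{-n/2})$. For a large absolute $C$, replacing all the relevant calls changes the output distribution by at most $0.01$.

There are $O(n)$ measurements. Taking $\xi$ to be a small multiple of $1/n$ bounds their total implementation error by $0.01$, and the probability of any inaccurate outcome by $0.01$.

## Appendix C. Search and rate estimates

We drop the scale index. Recall that $w\le W\le10^{-4}$.

### C.1 Proof of Lemma 6

Let $a=\bar xw$. Since $\zeta>W/2$, Eq. (3) gives $w\ge W/3$. Hence
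$$
\Delta^2a\ge(\bar x\Delta)^2w\ge\varepsilon^2W/192,
$$
and $c_2\le1/140$ implies $\delta\le|\Delta|\sqrt a/10$.

The state in step 1 is a mixture of $\sigma_0$ and $\sigma_1$, and we treat the two components separately. For $\sigma_1$, the stored register receives label 1 in step 3 with probability at least $1-w$, which suffices.

For $\sigma_0$, Markov's inequality gives $x\le2a$ with probability at least $1/2$. Assume this, and assume that the measurement is accurate. Then
$$
F-y=\Delta(f-z),\qquad |z|\le2a+\sqrt a/10\le\sqrt a\le0.01 .
$$

Step 2 starts afresh from $\Psi^2(\omega)=(1-q)\sigma_0+q\sigma_1$, where $q=\operatorname{Tr}[f\Psi(\omega)]\ge a$. Applying $F-y$ reweights its distribution of $x$ by $(x-z)^2$. With expectations taken in $\Psi^2(\omega)$,
$$
Z:=\mathbb E[(x-z)^2]\le2a+2z^2+2q\le6q .
$$
In $\sigma_1$, the event $x\ge1/2$ has probability at least $1-2w\ge0.99$. Therefore
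$$
Z_1:=\mathbb E[x(x-z)^2]\ge q\cdot0.99\cdot\tfrac12(0.49)^2\ge q/10 .
$$

The flagged component has squared norm $\Delta^2Z/4\ge\Delta^2Z_1/4\ge\Delta^2a/40\ge\delta^2$. Amplification thus succeeds with probability at least $1/2$. The stored register then receives label 1 with probability $Z_1/Z\ge1/60$.

The overall probability is at least $(1-\xi)/240\ge1/250$. Exchanging $f$ and $I-f$ proves the statement for label 0. ∎

### C.2 Proof of Lemma 7

We bound the error of $\hat p_0$. The bound for $\hat p_1$ follows by exchanging $f$ and $I-f$.

Since $|\Delta|\ge\varepsilon/3$, we have $\delta\le|\Delta|\sqrt W$. Write $F-y_0=\Delta(f-z)$. Then $|z|\le100W+\sqrt W\le2\sqrt W$, and
$$
G_{0,1}(x)=\Delta^2[(1-x)\beta_0+x\beta_1],\qquad \beta_i=\operatorname{Tr}[\sigma_i(f-z)^2].
$$
By (3) and Jensen's inequality,
$$
\beta_0\le2W+2z^2\le10W,\qquad 0.95\le(1-W-|z|)^2\le\beta_1\le2 .
$$

It follows that both $G_{0,1}(x_0)$ and $G_{0,2}(x_0)=G_{0,1}(x_0+w(\bar x-x_0))$ are at most $212\Delta^2W$. Also $G_{0,1}(x_1)\le2\Delta^2$. The exact denominator in step 6 is
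$$
\Delta^2(\beta_1-\beta_0)(x_1-x_0)\ge\Delta^2/2 .
$$

Measuring $\sqrt G$ to precision $\delta$ determines $G$ to within $2\delta\sqrt G+\delta^2$. The numerator therefore has error $O(\delta|\Delta|\sqrt W)$, and the denominator has error $O(\delta|\Delta|)$. The latter is at most $\Delta^2/4$ for small $c_2$. Since $|p_0|\le2W$, a small enough absolute $c_2$ gives
$$
|\hat p_i-p_i|=O\Big(\frac{\delta\sqrt W}{|\Delta|}\Big)\le\frac{\varepsilon W}{200|\Delta|}\le\frac{3W}{200}\qquad(i=0,1). \tag{13}
$$

Suppose $\hat p_0+\hat p_1<W/4$. Then (6) and (13) give $w\le W/3$. By (3), $\zeta\le w/(1-w)\le W/2$. As $\zeta=W\lambda/\mu$, this means $\lambda\le\mu/2$.

Otherwise, use (6) and (13) together with $|F(x_i)-m_j|\le|\Delta|$ and $|\hat p_0|+|\hat p_1|\le5W$. They give
$$
\Big|\frac{\hat p_1y_0+\hat p_0y_1}{\hat p_0+\hat p_1}-m_j\Big|\le\frac4W\Big(\frac{\varepsilon W}{100}+5W\delta\Big)=\frac\varepsilon{25}+20\delta\le\frac\varepsilon2 .
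$$
This proves the lemma. ∎
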